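\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Tetrahedra in hypergraphs of uniform density one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an absolute constant $c>0$ with the following property. If $\eps\ge0$ and every set of at least $cn$ vertices of a $3$-uniform hypergraph on $n\ge4$ vertices has density at least $1/2+\eps$, then the hypergraph contains at least $c(\eps n^4+n^3)$ tetrahedra. The density $1/2$ and the order of magnitude of this count are best possible. The theorem of Reiher, R\"odl, and Schacht and the recent solutions of the tetrahedron problem of Erd\H os and S\'os require $\eps>0$ and test sets whose relative size depends on $\eps$ through the hypergraph regularity lemma. We also obtain a stability theorem for tetrahedron-free hypergraphs with an optimal, linear error term.
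\end{abstract}

\maketitle

\section{Introduction}

\subsection{Extremal problems for uniformly dense hypergraphs}
All hypergraphs in this article are $3$-uniform. Tur\'an~\cite{Tu} asked how dense a hypergraph can be without containing a \emph{tetrahedron} $K_4^{(3)}$. His conjectured answer, $5/9$, comes from a construction with large independent sets. Erd\H os and S\'os~\cite{ES,Er} proposed to rule out such examples by the following condition, in which $e(U)$ is the number of edges contained in $U$.

\begin{dfn}
A hypergraph $H=(V,E)$ is \emph{$(d,\eta)$-dense} if $e(U)\ge d\binom{|U|}3$ holds for every $U\subseteq V$ with $|U|\ge\eta|V|$.
\end{dfn}

R\"odl~\cite{Ro} showed that no density below $1/2$ forces a tetrahedron in this setting. We shall need a version of his construction in which the ordering of the vertices is replaced by a tournament.

\begin{exmp}\label{ex:R}
A \emph{signed tournament} on $V$ is a map $\sigma\colon V^2\to\{-1,0,1\}$ that vanishes on the diagonal and for which exactly one of $\sigma(u,v)$ and $\sigma(v,u)$ is nonzero whenever $u\ne v$. We write $u\to v$ if $\sigma(u,v)\neq0$. The edges of the hypergraph $H_\sigma$ are the triples that can be labelled $uvw$ so that $\sigma(u,v)\sigma(u,w)=-1$.

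A tetrahedron in $H_\sigma$ would contain no cyclic triangle. One of its vertices would thus send arcs with pairwise distinct signs to the other three, which is impossible. R\"odl's hypergraph arises from a transitive tournament with independent random signs. With high probability it satisfies $e(U)=\frac12\binom{|U|}3+O(|V|^2)$ for all $U$. This follows from~\eqref{eq:id} below, since the matrix $\sigma$ then has operator norm $O(|V|^{1/2})$.
\end{exmp}

The first matching upper bound is due to Reiher, R\"odl, and Schacht~\cite{RRS}. They proved that for every $\eps>0$ there are $\eta>0$ and $n_0$ such that a hypergraph on $n\ge n_0$ vertices contains a tetrahedron, provided that
\begin{equation}\label{eq:qr}
\big|\{(x,(y,z))\in X\times P\colon xyz\in E\}\big|=(\tfrac12+\eps)|X||P|\pm\eta n^3
\end{equation}
for all $X\subseteq V$ and $P\subseteq V^2$. Recently Kielak, Kr\'al', Lamaison, Liu, Shu, and Wu~\cite{KKLLSW} and, independently, Buci\'c~\cite{Bu} solved the problem of Erd\H os and S\'os by replacing~\eqref{eq:qr} with the assumption of being $(1/2+\eps,\eta)$-dense. Both proofs are computer assisted and use Lamaison's palette theorem~\cite{La}. All three results need $\eps>0$, and they obtain $\eta$ and $n_0$ from $\eps$ by the hypergraph regularity method.

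\subsection{An exact threshold}
We show that $\eta$ need not depend on $\eps$, and that the surplus $\eps$ can be dispensed with altogether.

\begin{thm}[Main result]\label{thm:main}
There is an absolute constant $c>0$ such that for all $\eps\ge0$ and $n\ge4$ every $(\frac12+\eps,c)$-dense hypergraph on $n$ vertices contains at least $c(\eps n^4+n^3)$ tetrahedra.

In particular, every tetrahedron-free hypergraph on $n\ge4$ vertices has a set of at least $cn$ vertices whose density is strictly less than $1/2$.
\end{thm}

The count is optimal up to a constant factor for every $\eps\in[0,1/2]$. Indeed, add each non-edge to R\"odl's hypergraph with probability $\min\{1,2\eps+A/n\}$, where $A=A(c)$ is large. By Hoeffding's inequality the result is $(1/2+\eps,c)$-dense with high probability, and each of its tetrahedra uses one of the $O(\eps n^3+n^2)$ new edges.

Taking $X=U$ and $P=U^2$ in~\eqref{eq:qr} we see that the theorem of~\cite{RRS} holds with $\eta=c^3\eps$ and $n_0=4$. R\"odl's hypergraph shows that it fails for $\eta>\eps$. Let us also point out that Theorem~\ref{thm:main} has no counterpart for graphs. The corresponding threshold for triangles is $0$, yet there are triangle-free graphs with independence number $o(n)$.

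Our second result describes the structure of tetrahedron-free hypergraphs. For $H=(V,E)$ and $U\subseteq V$ we put
\[
g(U)=e(U)-\tfrac12\tbinom{|U|}3\qquad\text{and}\qquad D(H)=\max_{U\subseteq V}\bigl(-g(U)\bigr)\,.
\]

\begin{thm}\label{thm:stab}
There is an absolute constant $C$ such that every tetrahedron-free hypergraph $H$ on $n\ge4$ vertices differs in at most $C\,D(H)$ triples from $H_\sigma$ for some signed tournament $\sigma$. Moreover, it differs in at most $C\sqrt{D(H)n^3}$ triples from $H_\sigma$ for some transitive $\sigma$.
\end{thm}

The first bound is optimal as well. If we replace the edges on the last $\delta n$ vertices of R\"odl's hypergraph by Tur\'an's construction, then the result is tetrahedron-free with $D=O(\delta^3n^3+n^2)$. For fixed $\delta$ it is at distance $\Omega(\delta^3n^3)$ from every $H_\sigma$, again by~\eqref{eq:id}.

Given $H$ and $\sigma$, an edge of $H$ is called \emph{stray} if it is not in $H_\sigma$, and an edge of $H_\sigma$ is called \emph{missing} if it is not in $H$. We write $\nu(U)$ for the least number of stray edges of $H[U]$ over all signed tournaments on $U$. Unless we say otherwise, $V$ is the vertex set of $H$ and $n=|V|$. The constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute, except for dependencies shown as subscripts.

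In Section~\ref{sec:reg} we combine the regularity method with an inequality of Buci\'c to find one linear-sized set on which $\nu$ is small. The proofs of both theorems ultimately need this only to a fixed precision. Sections~\ref{sec:tour}--\ref{sec:stray} show by elementary arguments that if $D(H)$ and $\nu(V)$ are small, then almost all stray edges can be confined to a small set of vertices. Passing repeatedly to this set leads to Theorem~\ref{thm:stab} in Section~\ref{sec:stab}. Discarding it repeatedly leads to Theorem~\ref{thm:main} in Section~\ref{sec:count}.

\section{Hypergraph regularity method}\label{sec:reg}

A bipartite graph between $X$ and $Y$ is \emph{$(\delta,d)$-regular} if $e(X',Y')=d|X'||Y'|\pm\delta|X||Y|$ for all $X'\subseteq X$ and $Y'\subseteq Y$. A \emph{triad} is a tripartite graph $P$, and $\mathcal K_3(P)$ is its set of triangles. If its three bipartite graphs are $(\delta,d)$-regular and its classes have size $s$, then $|\mathcal K_3(P)|\le(d^3+3\delta)s^3$. A hypergraph $H=(V,E)$ is \emph{$\delta$-regular} with respect to $P$ if for some $d$ all subgraphs $Q\subseteq P$ satisfy $|E\cap\mathcal K_3(Q)|=d|\mathcal K_3(Q)|\pm\delta|\mathcal K_3(P)|$. Its \emph{density} on $P$ is the proportion of $\mathcal K_3(P)$ that lies in $E$. We quote the regularity lemma and the embedding lemma from~\cite[Theorems~2.2 and~2.3]{RRS}.

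\begin{thm}\label{thm:RL}
For all $\delta_3>0$, $m\in\mathbb N$, and $\delta_2\colon\mathbb N\to(0,1]$ there is $T_0$ such that for every sufficiently large hypergraph $H$ there are an integer $\ell\le T_0$, disjoint vertex sets $V_1,\dots,V_m$ of a common size $s\ge(1-\delta_3)n/T_0$, and partitions $\cP^{ij}$ of the complete bipartite graphs between $V_i$ and $V_j$ into $\ell$ graphs with the following properties. Each of these graphs is $(\delta_2(\ell),1/\ell)$-regular, and for all $i<j<k$ the hypergraph $H$ is $\delta_3$-regular with respect to all but at most $\delta_3\ell^3$ triads from $\cP^{ij}\times\cP^{ik}\times\cP^{jk}$.
\end{thm}

\begin{thm}\label{thm:EL}
For every $d_3>0$ there are $\delta_3>0$ and $\delta_2\colon\mathbb N\to(0,1]$ with the following property. Let six $(\delta_2(\ell),1/\ell)$-regular graphs join four vertex classes whose common size is sufficiently large in terms of $\ell$. If $H$ is $\delta_3$-regular with density at least $d_3$ on each of the four resulting triads, then $H$ contains a tetrahedron.
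\end{thm}

For a finite set $\Omega$ and $p\colon\Omega^3\to\mathbb R$ let
\[
t(p)=\EE\prod_{1\le i<j<k\le4}p(x_{ij},x_{ik},x_{jk})\,,
\]
where the six variables are independent and uniform in $\Omega$. For $i\in[4]$ we define $t_i(p)$ in the same way, retaining only the three factors whose index triple contains $i$. The next inequality is given by the sum of squares identity in~\cite[Section~3.2]{Bu}, which is verified there for arbitrary real coefficients (see~\cite[Appendix~A]{Bu}).

\begin{thm}[Buci\'c]\label{thm:Bu}
Every $p\colon\Omega^3\to\mathbb R$ satisfies $4t(p)+3\Var(p)^2\ge3(\EE p)^4$.
\end{thm}

We extract some information on the case of equality.

\begin{lemma}\label{lem:pal}
For every $\eps>0$ there is $\gamma>0$ such that every $p\colon\Omega^3\to[0,1]$ with $\EE p\ge1/2-\gamma$ and $t(p)\le\gamma$ satisfies $\min\{t_1(p),t_4(p)\}\le\eps$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\gamma\to0$. We may assume that the finitely many bounded quantities considered below converge, and we calculate with their limits. Theorem~\ref{thm:Bu} and $\Var(p)\le\EE p\,(1-\EE p)$ give $\EE p=1/2$ and $\Var(p)=1/4$. Applying the theorem to $p-h$ for a small constant $h>0$ we get
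\[
-4h\sum_it_i(p)+O(h^2)+\tfrac3{16}\ge3(\tfrac12-h)^4\,,
\]
whence $\sum_it_i(p)\le3/8$. Now consider the orthogonal decomposition
\[
2p(x,y,z)=2\EE p+u_1(x)+u_2(y)+u_3(z)+f_{12}(x,y)+f_{13}(x,z)+f_{23}(y,z)+r(x,y,z)\,,
\]
where each function has mean zero in each of its variables. Put $a_i=\|u_i\|_2$, $F_{ij}=\|f_{ij}\|_2$, $N=\sum a_i^2$, and $F=(\sum F_{ij}^2)^{1/2}$. Then $N+F^2\le1$.

When $8t_i(p)$ is expanded, every term in which some variable occurs exactly once vanishes. Thus $8t_i(p)=1+A_i+B_i+C_i$, where $A_i$, $B_i$, and $C_i$ collect the terms involving one, two, and three variables, respectively. First,
\[
\sum_iA_i=2\sum_{j\le k}\langle u_j,u_k\rangle=N+\|u_1+u_2+u_3\|_2^2\ge N\,.
\]
Next, the three variables of the triples $123$, $124$, $134$, and $234$ occur in the other triples in the positions $(1,1,1)$, $(1,2,2)$, $(2,2,3)$, and $(3,3,3)$, respectively. Hence the Cauchy--Schwarz inequality yields
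\[
\sum_i|B_i|\le F_{12}(N+a_1a_2)+F_{23}(N+a_2a_3)+F_{13}(a_1^2+a_1a_2+a_2a_3+a_3^2)\le\sqrt6\,NF\,.
\]
Here we used that the squares of the first two brackets sum to at most $(2+\sqrt2+\frac14)N^2$ and that the third bracket is at most $\frac32N$. Finally, $|C_1|,\dots,|C_4|$ are at most $F_{12}^3$, $F_{12}F_{13}^2$, $F_{23}F_{13}^2$, and $F_{23}^3$. As $F(F_{12}+F_{23})\le F^2+F_{12}F_{23}$, this gives
\begin{equation}\label{eq:C}
F\sum_i|C_i|\le F(F_{12}+F_{23})(F^2-F_{12}F_{23})\le F^4-F_{12}^2F_{23}^2\,.
\end{equation}
Altogether we have $1+N\le\sqrt6NF+F^3$. With $y=\sqrt{1-N}\ge F$ this implies
\[
(1-y)\bigl(2+2y+y^2-\sqrt6\,y(1+y)\bigr)\le0\,.
\]
The second factor is at least $5-2\sqrt6>0$ on $[0,1]$. So $N=0$, all $A_i$ and $B_i$ vanish, and $\sum C_i\le-1$. Now~\eqref{eq:C} forces $F=1$, $F_{12}F_{23}=0$, and $F_{12}+F_{23}=1$. Therefore $C_1=-1$ or $C_4=-1$. This means that $t_1(p)$ or $t_4(p)$ tends to $0$, a contradiction.
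\end{proof}

The passage from a regular partition to a single function $p$ in the next proof is inspired by Lamaison's theorem~\cite{La}. We use a different argument, as we have to preserve the numbers $t_i$.

\begin{lemma}\label{lem:local}
For every $\eps>0$ there is $\eta>0$ such that every tetrahedron-free hypergraph $H$ with $D(H)+n^2\le\eta n^3$ has a set $K$ of at least $\eta n$ vertices with $\nu(K)\le\eps|K|^3$.
\end{lemma}

\begin{proof}
It suffices to achieve $\nu(K)=O(\eps|K|^3)$. Choose
\[
\eps\gg\gamma\gg L^{-1}\gg M^{-1}\gg m^{-1}\,.
\]
Take $\delta_3\le\gamma$ and $\delta_2(\ell)\le\gamma\ell^{-3}$ suitable for Theorem~\ref{thm:EL} with $d_3=\gamma$, apply Theorem~\ref{thm:RL}, and let $\eta$ be sufficiently small. Let $A_{ijk}$ be the indicator function on $\cP^{ij}\times\cP^{ik}\times\cP^{jk}$ of the triads on which $H$ is $\delta_3$-regular with density at least $\gamma$. For any four indices we define the counts $t,t_1,\dots,t_4$ as before, using the four corresponding functions $A_{ijk}$. Theorem~\ref{thm:EL} says that $t=0$.

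By the weak regularity lemma of Frieze and Kannan~\cite{FK}, for all $i<j<k$ there are maps $\xi_{ij}^k\colon\cP^{ij}\to[L]$, $\xi_{ik}^j\colon\cP^{ik}\to[L]$, $\xi_{jk}^i\colon\cP^{jk}\to[L]$, and an array $a_{ijk}\colon[L]^3\to[0,1]$ such that $A_{ijk}-a_{ijk}(\xi_{ij}^k,\xi_{ik}^j,\xi_{jk}^i)$ has inner product at most $\gamma$ in absolute value with every product of three $[0,1]$-valued functions of one variable each. Two factors in our counts share only one variable. So, up to $O(\gamma)$, the counts of a quadruple and the means of its four functions are fixed polynomials in the four arrays and in the six joint distributions of the pairs $(\xi_{ij}^k,\xi_{ij}^l)$.

Ramsey's theorem gives a set $I$ of $M$ indices on which, with entrywise error at most $1/M$, all arrays equal one array $a$ and each joint distribution depends only on the relative order of $i,j,k,l$. Fix $i<j$ in $I$ such that the sets $I_1$, $I_2$, and $I_3$ of indices after, between, and before them have size at least $M/4$. On $\Omega=\cP^{ij}$ define
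\[
p(x,y,z)=\EE_{k_1\in I_1,\,k_2\in I_2,\,k_3\in I_3}\;a\bigl(\xi_{ij}^{k_1}(x),\xi_{ij}^{k_2}(y),\xi_{ij}^{k_3}(z)\bigr)\,.
\]
The counts and the mean of $p$ are given by the same polynomials, with the joint distributions averaged over independent $k\in I_r$ and $l\in I_{r'}$. When $r=r'$ this average mixes the cases $k<l$ and $k>l$, so we check that these agree. Split $I_r$ into two consecutive halves, and for $\alpha\in[L]$ let $e'_\alpha$ and $e''_\alpha$ be the averages of $\one[\xi_{ij}^k=\alpha]$ over $k$ in either half. Expanding the square shows $\|e'_\alpha-e''_\alpha\|_2^2=O(1/M)$. Hence $\langle e'_\alpha,e''_\beta\rangle=\langle e'_\beta,e''_\alpha\rangle+O(M^{-1/2})$, as needed. Consequently the counts of all quadruples in $I$, and the means $\EE A_{ijk}$ of all triples in $I$, agree with those of $p$ up to $O(\gamma)$.

Let $K=\bigcup_{i\in I}V_i$. All but $O(\gamma|K|^3)$ edges of $H[K]$ lie in triads with $A_{ijk}=1$, and each triad has at most $(1+3\gamma)s^3/\ell^3$ triangles. Since $g(K)\ge-\eta n^3$, we get $\EE p\ge1/2-O(\gamma)$. By Lemma~\ref{lem:pal} we may assume, after reversing the order of $I$ if necessary, that $t_1\le2\eps$ for all quadruples in $I$.

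Consider any $i\in I$ with $r\ge2$ successors in $I$. On the union of the sets $\cP^{ij}$ over these successors $j$ define a symmetric weight $w$ by $w(x,y)=\EE_zA_{ijk}(x,y,z)$ for $x\in\cP^{ij}$, $y\in\cP^{ik}$, and $j<k$, and by $w=0$ within each $\cP^{ij}$. It has mean $d\ge1/2-O(\gamma+1/r)$ and triangle density at most $2\eps$. Choose $x$ uniformly at random, and give each $y$ independently the sign $1$ with probability $w(x,y)$ and the sign $-1$ otherwise. In expectation, the pairs with different signs contribute
\[
2\,\EE\,w(x,y)w(y,z)\bigl(1-w(x,z)\bigr)\ge2d^2-4\eps
\]
to the mean of $w$. Thus for some choice of signs the pairs with equal signs contribute $O(\eps+1/r)$.

For $i<j$ in $I$ we now direct all pairs from $V_i$ to $V_j$ and give them the sign of the member of $\cP^{ij}$ containing them. Completing this arbitrarily we obtain a signed tournament on $K$ with $O(\eps|K|^3)$ stray edges.
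\end{proof}

\section{Signed tournaments}\label{sec:tour}

For a signed tournament $\sigma$ and $t=\pm1$ we write $\Gamma_u^t=\{v\colon\sigma(u,v)=t\}$ and $\Gamma_u=\Gamma_u^+\cup\Gamma_u^-$. For $\xi\colon V\to\mathbb R$ and $X\subseteq V$ we put $\sigma_u(\xi)=\sum_v\sigma(u,v)\xi(v)$ and $\sigma_u(X)=\sigma_u(\one_X)$. The set $N_\sigma(uv)$ of vertices completing $uv$ to an edge of $H_\sigma$ contains $\Gamma_u^{-\sigma(u,v)}$ whenever $u\to v$. The number of cyclic triangles in $U$ is $\cyc(U)=\binom{|U|}3-\sum_{u\in U}\binom{|\Gamma_u\cap U|}2$. So the number of edges of $H_\sigma$ in $U$ is
\begin{equation}\label{eq:id}
\sum_{u\in U}\frac{|\Gamma_u\cap U|^2-\sigma_u(U)^2}4=\frac12\binom{|U|}3+\frac14\binom{|U|}2-\frac12\cyc(U)-\frac14\sum_{u\in U}\sigma_u(U)^2\,.
\end{equation}
In particular, every hypergraph satisfies
\begin{equation}\label{eq:gnu}
g(U)\le\nu(U)+|U|^2/8\,.
\end{equation}

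We call $\sigma$ \emph{$\delta$-balanced} if $\sum_u\sigma_u(\xi)^2\le\delta n^3$ for all $\xi\in[-1,1]^V$. In this case, for all such $\xi$, all $X\subseteq V$, and all $\beta>0$,
\begin{enumerate}
\item[(B1)] $\sum_u|\sigma_u(\xi)|\le\sqrt\delta\,n^2$, and at most $\delta n/\beta^2$ vertices $u$ satisfy $|\sigma_u(\xi)|\ge\beta n$;
\item[(B2)] at most $\delta n^2/\beta^2$ pairs $(u,v)$ satisfy $\big|\sum_{k\in X}\sigma(k,u)\sigma(k,v)\big|\ge\beta n$.
\end{enumerate}
For (B2) note that the squares of these sums add up to $\sum_{k,k'\in X}\sigma_k(\sigma(k',\cdot))^2\le\delta n^4$.

Enumerate $V=\{v_1,\dots,v_n\}$ in order of nondecreasing outdegree. We set $T_\ell=\{v_1,\dots,v_\ell\}$, write $b_\ell$ for the number of arcs leaving $T_\ell$, and call an arc $v_i\to v_j$ \emph{backward} if $i<j$.

\begin{lemma}\label{lem:basic}
Let $\lambda\ge1/n$, let $D(H)\le\lambda n^3$, and let $\sigma$ have at most $\lambda n^3$ stray edges. Then $\sigma$ is $O(\lambda)$-balanced, there are $O(\lambda n^3)$ missing or cyclic triples, $\sum_\ell b_\ell=O(\lambda n^3)$, and there are $O(\sqrt\lambda\,n^2)$ backward arcs.
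\end{lemma}

\begin{proof}
By~\eqref{eq:id}, for every $U$ the number of missing triples in $U$, the number $\cyc(U)$, and the sum $\sum_{u\in U}\sigma_u(U)^2$ are $O(\lambda n^3)$. Let $U$ contain each vertex $v$ independently with probability $p(v)\ge1/3$. Taking expectations gives $\sum_u\sigma_u(p)^2=O(\lambda n^3)$. The choices $p=(2\pm\xi)/3$ show that $\sigma$ is $O(\lambda)$-balanced.

With $o_i=|\Gamma_{v_i}|$ we have $b_\ell=\sum_{i\le\ell}(o_i-i+1)$, and summation by parts yields
\[
2\cyc(V)=\sum_i\bigl((i-1)^2-o_i^2\bigr)=\sum_{\ell<n}b_\ell(o_{\ell+1}-o_\ell+1)\ge\sum_\ell b_\ell\,.
\]
A backward arc $v_i\to v_j$ contributes $j-i$ to the last sum, and at most $\sqrt\lambda\,n^2$ pairs satisfy $0<j-i\le\sqrt\lambda\,n$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:split}
If at most $a$ stray edges are not contained in $T\subseteq V$, and at most $b$ arcs leave $T$, then
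\[
\nu(V)\le\nu(T)+a+b|T|\qquad\text{and}\qquad g(V)\le g(T)+a+b|T|+n^2\,.
\]
\end{lemma}

\begin{proof}
Replace $\sigma$ on $T$ by an optimal signed tournament. A triple not contained in $T$ is affected only if it has two vertices in $T$ and contains an arc leaving $T$. This proves the first bound. The second follows by comparing~\eqref{eq:id} for $V$ and $T$, because
\[
\sum_{u\in T}\bigl(\sigma_u(T)^2-\sigma_u(V)^2\bigr)\le2\sum_{u\in T}|\sigma_u(T)||\sigma_u(V\setminus T)|\le2b|T|\,.\qedhere
\]
\end{proof}

\section{Links}\label{sec:link}

The next lemma inserts a vertex into a signed tournament at a cost that is linear in the deficiency of its degree. It is an analogue of F\"uredi's stability version of Mantel's theorem~\cite{Fu}. Given a graph $L$ on the vertex set of $\sigma$, we call a triangle of $L$ \emph{forbidden} if it is an edge of $H_\sigma$. Once $\sigma$ has been extended to a new vertex $v$, an edge $xy$ of $L$ is \emph{stray} if $vxy$ is not in $H_\sigma$.

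\begin{lemma}\label{lem:link}
There is an absolute constant $C_1\ge1$ with the following property. Let $\delta\ge1/n$, let $\sigma$ be a transitive $\delta$-balanced signed tournament on $n$ vertices, and let $L$ be a graph with at most $\delta n^3$ forbidden triangles. Then $\sigma$ has an extension to a new vertex $v$ for which $L$ has at most $C_1\bigl(n^2/4-e(L)\bigr)+O(\delta^{1/10}n^2)$ stray edges.
\end{lemma}

\begin{proof}
Fix a small absolute constant $\beta>0$ and put $C_1=1/\beta$ and $\eps=\delta^{1/10}$. We may assume $\eps\ll\beta$. In this proof implied constants depend on $\beta$ only where indicated. We write $x<y$ for $x\to y$. Let $\nu_L(S)$ be the least number of stray edges of $L[S]$ over all extensions, and choose $S$ maximising
\[
\Phi(S)=\beta\nu_L(S)+e(L[S])-|S|^2/4-\eps n|S|\,.
\]
If $\Phi(S)\le0$ we are done, so assume $\Phi(S)>0$. Then $m=|S|\ge\eps n$. From now on we restrict $L$ and $\sigma$ to $S$. Thus $\sigma$ is $\eps^7$-balanced and there are at most $\eps^7m^3$ forbidden triangles. Comparing $S$ with $S\setminus\{y\}$ we find that the neighbourhoods in $L$ satisfy
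\begin{equation}\label{eq:mindeg}
|N(y)|\ge(\tfrac12-\beta)m\qquad\text{for all }y\in S\,.
\end{equation}

\smallskip\noindent\textbf{Step 1: The graph is nearly complete bipartite.}
Let $Z$ consist of the first $\lceil\beta m\rceil$ vertices. For $x\in Z$ put $N_x^\pm=N(x)\cap\Gamma_x^\pm$ and $\mu_x=\min\{|N_x^+|,|N_x^-|\}$. An arc $x\to v$ with the appropriate sign leaves only $\mu_x$ stray edges $xy$ with $x<y$. Moreover, $|N_x^+|+|N_x^-|\le\mu_x+\frac12|\Gamma_x|+\frac12|\sigma_x(S)|$. Hence
\[
0\le\Phi(S)-\Phi(S\setminus Z)\le\sum_{x\in Z}\bigl(2\mu_x+\tfrac12|\sigma_x(S)|-\eps n\bigr)\,,
\]
and (B1) gives $\sum_{x\in Z}\mu_x\ge\eps m|Z|/4$. So there are at least $\sum\mu_x^2\ge\beta\eps^2m^3/16$ triples $(x,y,z)$ with $x\in Z$, $y\in N_x^-$, and $z\in N_x^+$. Writing $P=S\setminus N(y)$ and $Q=S\setminus N(z)$, we may choose one of them such that
\begin{enumerate}
\item[(i)] $x$ is in at most $\beta m^2$ forbidden triangles, and $xy$ and $xz$ are in at most $\beta m$ each;
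\item[(ii)] $|\sigma_x(X)|\le\beta m$ and $\sum_w|\sigma_x(X\cap N(w))|\le\beta m^2$ for $X\in\{P,Q\}$.
\end{enumerate}
Indeed, by (B1) and Markov's inequality these conditions fail for only $O_\beta(\eps^{7/2}m^3)$ triples.

By (i), all but $\beta m$ vertices of $N_x^+$ lie in $P\cap\Gamma_x^+$, and all but $\beta m$ vertices of $N_x^-$ lie in $Q\cap\Gamma_x^-$. By~\eqref{eq:mindeg} and (ii) these two intersections have size at most $(1/4+\beta)m$, whereas $|N_x^+|+|N_x^-|\ge m/2-O(\beta m)$. Therefore they differ from $N_x^+$ and $N_x^-$ in $O(\beta m)$ vertices, and $P$ and $Q$ have size $m/2+O(\beta m)$. Every edge between $N_x^+$ and $N_x^-$ forms a forbidden triangle with $x$, so
\[
\sum_{w\in P}\ \sum_{w'\in Q\cap N(w)}\bigl(1+\sigma(x,w)\bigr)\bigl(1-\sigma(x,w')\bigr)=O(\beta m^2)\,.
\]
Expanding and using (ii) we see that only $O(\beta m^2)$ pairs in $P\times Q$ are edges.

Let $|P\cap Q|=sm$. Then $|S\setminus(P\cup Q)|=(s+O(\beta))m$, and summing~\eqref{eq:mindeg} over $P\cap Q$ gives $s(1/2-s)\le O(\beta)$. If $s=O(\beta)$, then $O(\beta m^2)$ edges leave $P$, so by~\eqref{eq:mindeg} all but $O(\beta m^2)$ pairs in $P$ are edges. But $H_\sigma[P]$ has at least $m^3/100$ edges by~\eqref{eq:id}, and we get too many forbidden triangles. Thus $s=1/2+O(\beta)$, and $P$ spans $O(\beta m^2)$ edges. By~\eqref{eq:mindeg}, all but $O(\beta m^2)$ pairs between $P$ and $P'=S\setminus P$ are edges.

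\smallskip\noindent\textbf{Step 2: Neighbourhoods.}
Put $\gamma=\beta^{1/3}$ and write $X\approx Y$ if $|X\triangle Y|=O(\gamma m)$. We call a vertex $y$ \emph{typical} if it is in at most $\beta m^2$ forbidden triangles and $|\sigma_y(P)|,|\sigma_y(P')|\le\beta m$. We claim that every typical vertex satisfies
\begin{equation}\label{eq:types}
N(y)\approx P\,,\quad\text{or}\quad N(y)\approx P'\,,\quad\text{or}\quad \Gamma_y\approx S\text{ and }N(y)\approx\Gamma_y^t\text{ for some }t\,.
\end{equation}
By~\eqref{eq:mindeg} we may assume that $A=N(y)\cap P$ and $A'=N(y)\cap P'$ have size at least $\gamma m$. Only $O(\beta m^2)$ pairs in $A\times A'$ form an edge of $H_\sigma$ with $y$, since each of them is a non-edge of $L$ or yields a forbidden triangle. Among the pairs in $A\times A'$ whose smaller vertex precedes $y$, half form such an edge, up to an error of $\sum_k(|\sigma_k(A)|+|\sigma_k(A')|)\le\beta m^2$. Hence $O(\gamma^2m)$ neighbours of $y$ precede $y$. Furthermore,
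\[
|A\cap\Gamma_y^+||A'\cap\Gamma_y^-|+|A\cap\Gamma_y^-||A'\cap\Gamma_y^+|=O(\gamma^3m^2)\,.
\]
Choose $t$ with $|A\cap\Gamma_y^t|\ge\gamma m/3$. We infer in turn that $|A'\cap\Gamma_y^{-t}|=O(\gamma^2m)$, that $|A'\cap\Gamma_y^t|\ge\gamma m/2$, and that $|A\cap\Gamma_y^{-t}|=O(\gamma^2m)$. In view of~\eqref{eq:mindeg} and $|\sigma_y(S)|\le2\beta m$, the third alternative in~\eqref{eq:types} follows.

\smallskip\noindent\textbf{Step 3: The extension.}
In the three cases of~\eqref{eq:types} we set $\sigma(v,y)=1$, $\sigma(v,y)=-1$, and $\sigma(y,v)=-t$, respectively. Other vertices are treated arbitrarily. By (B1) and (B2), all but $O_\beta(\eps^7m^2)$ pairs $y<z$ consist of typical vertices and satisfy
\[
|\sigma_y(N(z)\cap X)|\le\beta m\quad\text{and}\quad\Big|\sum_{k\in X}\sigma(k,y)\sigma(k,z)\Big|\le\beta m\qquad\text{for }X\in\{P,P'\}\,.
\]
Suppose that such a pair is a stray edge. There are three possibilities, in which we give sizes up to $O(\gamma m)$.
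\begin{itemize}
\item If $v\to y$ and $v\to z$, then $N(y)\approx N(z)\approx X$ for some $X\in\{P,P'\}$. Half of the vertices of $X$ before $y$ and half of those after $y$ lie in $N_\sigma(yz)$.
\item If $v\to y$ and $z\to v$, then $\Gamma_y\supseteq\Gamma_z\approx S$ and $N(y)\approx X$ for some $X\in\{P,P'\}$. The set $N(z)\cap X$ has size $m/4$, and half of it lies in $\Gamma_y^{-\sigma(y,z)}\subseteq N_\sigma(yz)$.
\item If $y\to v$, then $\sigma(y,z)=\sigma(y,v)=-t$. So $N(y)\approx\Gamma_y^t\subseteq N_\sigma(yz)$, and $\Gamma_y^t$ contains half of $N(z)$.
\end{itemize}
In each case $yz$ lies in at least $m/10$ forbidden triangles. Consequently there are only $O_\beta(\eps^7m^2)$ stray edges. The number of other edges is at most
\begin{equation}\label{eq:deg}
\deg_{H_\sigma}(v)\le\frac{|\Gamma_v|^2}4+\sum_{y\to v}\frac{|\Gamma_y\cap S|+|\sigma_y(S)|}2\le\frac{m^2}4+\eps^{7/2}m^2\,,
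\end{equation}
where we used $\sum_{y\to v}|\Gamma_y\cap S|\le\binom m2-\binom{|\Gamma_v|}2$. These two bounds contradict $\Phi(S)>0$.
\end{proof}

\begin{dfn}
A hypergraph $H$ is \emph{$(\lambda,\rho)$-tame} if $1/n\le\lambda\le\rho^{300}$, both $D(H)$ and $\nu(V)$ are at most $\lambda n^3$, and no edge lies in more than $\rho^{150}n$ tetrahedra. Whenever we use this term, $\rho$ is assumed to be below a sufficiently small absolute constant.
\end{dfn}

\begin{cor}\label{cor:link}
Let $H$ be $(\lambda,\rho)$-tame and $v\in V$. Every signed tournament on $V\setminus\{v\}$ with at most $\lambda n^3$ stray edges can be extended so that $v$ lies in at most $C_1(n^2/4-\deg v)+O(\rho^{15}n^2)$ stray edges.
\end{cor}

\begin{proof}
Reverse the $O(\sqrt\lambda\,n^2)$ backward arcs. The resulting transitive tournament has $O(\sqrt\lambda\,n^3)$ stray edges, so by Lemma~\ref{lem:basic} it is $O(\sqrt\lambda)$-balanced and has $O(\sqrt\lambda\,n^3)$ missing triples. A forbidden triangle in the link of $v$ is missing or forms a tetrahedron with $v$. Hence Lemma~\ref{lem:link} applies with $\delta=O(\rho^{150})$. Restoring the reversed arcs affects $O(\sqrt\lambda\,n^2)$ triples through~$v$.
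\end{proof}

\section{Confining the stray edges}\label{sec:stray}

\begin{lemma}\label{lem:key}
Let $H$ be $(\lambda,\rho)$-tame with minimum degree at least $(1/4-\rho^{12})n^2$. Then there are a signed tournament and a set $T$ with $\rho n\le|T|\le\sqrt\rho\,n$ such that at most $\rho\lambda n^3$ stray edges are not contained in $T$, and the number $b$ of arcs leaving $T$ satisfies $b|T|=O\bigl(\lambda n^3/\log(1/\rho)\bigr)$.
\end{lemma}

\begin{proof}
Put $\alpha=\rho^{12}$, $\beta=\rho^2$, and $m=\lceil\rho n\rceil$. Take $\sigma$ with exactly $\nu(V)$ stray edges. We use the conclusions of Lemma~\ref{lem:basic} throughout.

\smallskip\noindent\textbf{Step 1: Every vertex is in $O(\alpha n^2)$ stray, missing, or cyclic triples.}
For stray edges this follows from Corollary~\ref{cor:link} and the optimality of $\sigma$. A vertex $v$ lies in $\binom{|\Gamma_v|}2+\sum_{y\to v}(|\Gamma_y|-1)$ transitive triples. By (B1) and the first inequality in~\eqref{eq:deg}, which holds for any signed tournament with $S=V\setminus\{v\}$, its degree in $H_\sigma$ exceeds half of this number by at most $O(\sqrt\lambda\,n^2)$. So if $v$ is in $x$ cyclic and $x'$ missing triples, then
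\[
(\tfrac14-\alpha)n^2\le\deg_H(v)\le\tfrac14n^2-\tfrac12x-x'+O(\alpha n^2)\,.
\]

\smallskip\noindent\textbf{Step 2: Every pair is in $O(\sqrt\alpha\,n)$ stray edges.}
Fix a pair $uv$ and consider the vertices $w$ with $uvw\in E$. We ignore those with $\sigma(w,u)\sigma(w,v)=-1$, for which $uvw$ is in $H_\sigma$ whatever the arc between $u$ and $v$ may be. The others fall into at most $16$ classes according to the directions and signs of $uw$ and $vw$. Call a class \emph{large} if it has at least $C_2\sqrt\alpha\,n$ vertices, where $C_2$ is a large constant. Its \emph{label} is the collection of those sets among $\Gamma_u^\pm$ and $\Gamma_v^\pm$ that contain it.

Suppose that two large classes $A$ and $A'$, possibly equal, have disjoint labels. By symmetry, at least $|A||A'|/4$ pairs $(w,w')\in A\times A'$ satisfy $w\to w'$. Choose $t=\pm1$ such that $\sigma(w,u),\sigma(w,v)\in\{0,-t\}$ for $w\in A$. By (B1), at least $|A||A'|/10$ of these pairs have $\sigma(w,w')=t$. For such a pair, $uww'$ is cyclic or belongs to $H_\sigma$. Indeed, if $w\to u$ this follows from the choice of $t$, and if $u\to w$ and $u\to w'$ it follows from the disjointness of the labels. The same holds for $vww'$. By Step~1, all but $O(\alpha n^2)$ of these pairs form a tetrahedron with $uv$. For large $C_2$ this contradicts tameness.

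Thus the labels of the large classes are nonempty and pairwise intersecting. They are vertices or edges of the $4$-cycle with sides $\{\Gamma_u^+,\Gamma_u^-\}$ and $\{\Gamma_v^+,\Gamma_v^-\}$, so they have a common element, say $\Gamma_u^t$. Redefining $\sigma(u,v)=-t$ and $\sigma(v,u)=0$ would leave at most $16C_2\sqrt\alpha\,n$ stray edges through $uv$ and affect no other triple. The claim follows from the optimality of $\sigma$.

\smallskip\noindent\textbf{Step 3: Only $O(\rho^2\lambda n^3)$ stray edges contain a vertex of outdegree above $5m$.}
Let $K=T_m$. The outdegrees in $T_{2m}\setminus T_m$ sum to at most $2m^2+O(\sqrt\lambda\,n^2)\le3m^2$, so every $k\in K$ has outdegree at most $3m$. If $|\Gamma_u|\ge4m$ and $k\in K\setminus\Gamma_u$, then the arc $k\to u$ lies in at least $m$ cyclic triples. By Step~1, therefore,
\begin{equation}\label{eq:K}
|K\setminus\Gamma_u|\le\beta n\qquad\text{whenever }|\Gamma_u|\ge4m\,.
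\end{equation}
Call a pair \emph{bad} if it lies in at least $\beta n$ missing or cyclic triples, or if it can be labelled $uv$ so that one of
\[
|\sigma_u(\Gamma_v^+)|\,,\qquad|\sigma_u(\Gamma_v^-)|\,,\qquad\Big|\sum_{k\in K}\sigma(k,u)\sigma(k,v)\Big|
\]
is at least $\beta n$. There are $O(\lambda n^2/\beta^2)$ bad pairs. By Step~2 they lie in $O(\sqrt\alpha\,\lambda n^3/\beta^2)=O(\rho^2\lambda n^3)$ stray edges. An arc $u\to v$ that is not bad satisfies
\begin{equation}\label{eq:good}
|\Gamma_v\setminus\Gamma_u|\le\beta n\qquad\text{and}\qquad|\Gamma_u^s\cap\Gamma_v^t|=\tfrac14|\Gamma_v|+O(\beta n)\quad\text{for all signs }s,t\,.
\end{equation}
Now let $uvw$ be a stray edge that has a vertex of outdegree above $5m$ and contains no bad pair. As it lies in at most $\beta n$ tetrahedra, we have
\begin{equation}\label{eq:int}
|N_\sigma(uv)\cap N_\sigma(uw)\cap N_\sigma(vw)|\le4\beta n\,.
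\end{equation}

Suppose first that $u\to v\to w\to u$. We may assume that $u\to v$ is backward. By~\eqref{eq:good} all three outdegrees are at least $4m$, the set $Y=\Gamma_u^{-\sigma(u,v)}\cap\Gamma_v^{-\sigma(v,w)}$ has size at least $m/2$, and $|Y\setminus\Gamma_w|\le\beta n$. So~\eqref{eq:int} implies $|\sigma_w(Y)|\ge m/4$. There are $O(\sqrt\lambda\,n^2)$ choices for $uv$, then two for $Y$, and then $O(\lambda n/\rho^2)$ for $w$ by (B1). This gives $O(\lambda^{3/2}n^3/\rho^2)=O(\rho^2\lambda n^3)$ edges.

Otherwise we may assume that $\sigma(u,v)=\sigma(u,w)=-t\neq0$ and $v\to w$. Then $|\Gamma_u|\ge4m$. The intersection in~\eqref{eq:int} contains $\Gamma_u^t\cap\Gamma_v^{-\sigma(v,w)}$, so by~\eqref{eq:good} the outdegree of $v$, and hence that of $w$, is $O(\beta n)$. A tournament has at most $2x+1$ vertices of outdegree at most $x$, which leaves $O(\beta^2n^2)$ choices for $vw$. Put $\xi(k)=\sigma(k,v)\sigma(k,w)$. This function has $O(\beta n)$ zeros, and the intersection in~\eqref{eq:int} contains every $k\in\Gamma_u^t$ with $\xi(k)=-1$. Together with~\eqref{eq:K} this yields
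\[
\sum_{k\in K}\bigl(1+t\sigma(u,k)\bigr)\bigl(1-\xi(k)\bigr)=O(\beta n)\,.
\]
As $vw$ is not bad, we have $\sum_{k\in K}(1-\xi(k))\ge m-\beta n$. Hence $|\sigma_u((1-\xi)\one_K)|\ge m/2$, and by (B1) there are $O(\lambda n/\rho^2)$ choices for $u$. This gives $O(\beta^2\lambda n^3/\rho^2)=O(\rho^2\lambda n^3)$ edges.

\smallskip\noindent\textbf{Step 4: Choosing $T$.}
For $\ell\ge11m$ the set $T_\ell$ contains all vertices of outdegree at most $5m$. The sum of $1/\ell$ over $11m\le\ell\le\sqrt\rho\,n$ is $\Omega(\log(1/\rho))$, while $\sum b_\ell=O(\lambda n^3)$. So some $\ell$ in this range satisfies $\ell b_\ell=O(\lambda n^3/\log(1/\rho))$, and $T=T_\ell$ is as desired.
\end{proof}

\begin{cor}\label{cor:key}
If $H$ is $(\lambda,\rho)$-tame, then there are a partition $V=S\cup T\cup Z$ with $|T|=O(\sqrt\rho\,n)$ and $|Z|=O(\lambda n/\rho^{12})$, and a signed tournament on $S\cup T$, such that $O(\rho\lambda n^3)$ stray edges meet $S$ and $O(\lambda n^2/\rho)$ arcs go from $T$ to $S$.
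\end{cor}

\begin{proof}
Repeatedly delete a vertex of degree less than $(1/4-\rho^{12})m^2$, where $m$ is the current number of vertices. While $m\ge n/2$, each deletion increases $g$ by at least $\rho^{12}n^2/8$. By~\eqref{eq:gnu} all values of $g$ lie in $[-\lambda n^3,2\lambda n^3]$, so the set $Z$ of deleted vertices has size $O(\lambda n/\rho^{12})$. The remaining hypergraph is $(8\lambda,2\rho)$-tame, and we apply Lemma~\ref{lem:key} to it.
\end{proof}

\section{Stability}\label{sec:stab}

We first show that if $\nu(V)$ is much larger than $D(H)$, then some induced subhypergraph is far from every $H_\sigma$ relative to its own size.

\begin{lemma}\label{lem:conc}
There is $c_0>0$ such that every tetrahedron-free hypergraph $H$ with $c_0\nu(V)>D(H)+n^2$ has a set $U$ with $\nu(U)\ge c_0\max\{|U|^3,\nu(V)\}$.
\end{lemma}

\begin{proof}
Choose absolute constants $1\gg\lambda_0\gg c_0$. Put $\Psi(U)=\nu(U)+4C_1g(U)$ and $\Lambda=2\max_U\Psi(U)$. Then $\Lambda\ge2\Psi(V)\ge\nu(V)$. We start with a set $U$ maximising $\Psi$ and shrink it as long as $\lambda=\Lambda/m^3\le\lambda_0$, where $m=|U|$. In this situation $H[U]$ is $(\lambda,\rho)$-tame for $\rho=\lambda^{1/300}$.

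If a vertex has degree $m^2/4-x$ in $H[U]$ with $x>\rho^{12}m^2$, we delete it. This increases $g$ by at least $x/2$, and by Corollary~\ref{cor:link} it decreases $\nu$ by at most $2C_1x$. So $\Psi$ does not decrease.

If there is no such vertex, we replace $U$ by the set $T$ from Lemma~\ref{lem:key}. By Lemma~\ref{lem:split} this decreases $\Psi$ by at most $O(\Lambda/\log(1/\lambda)+m^2)$. Such a step at least halves $m$ and multiplies $\log(1/\lambda)$ by at most $199/200$. Hence the total decrease is $O(\Lambda/\log(1/\lambda_0)+n^2)\le\Lambda/4$.

The final set satisfies $\Psi(U)\ge\Lambda/4$ and $|U|^3<\Lambda/\lambda_0$. By~\eqref{eq:gnu} it has $\nu(U)=\Omega(\Lambda)$, and the lemma follows.
\end{proof}

Next we extend Lemma~\ref{lem:local} from a subset to the whole vertex set.

\begin{lemma}\label{lem:global}
Every sequence of tetrahedron-free hypergraphs with $n\to\infty$ and $D(H)=o(n^3)$ satisfies $\nu(V)=o(n^3)$.
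\end{lemma}

\begin{proof}
Let $\nu^*$ be the supremum of $\limsup\nu(V)/n^3$ over all such sequences, and consider any one of them. The three codegrees of an edge add up to at most $n$ plus the number of vertices whose link contains two of its pairs. By the Cauchy--Schwarz inequality, this sum is at least $(3/2-o(1))n$ on average. It follows that the links contain at least $(1/72-o(1))n^4$ triangles in total. So at least $n/100$ vertices have at least $n^3/100$ triangles in their link. To make such a link bipartite one has to delete at least $n^2/100$ edges.

Fix a small $\theta>0$. Among these vertices Lemma~\ref{lem:local} finds a set $K$ with $|K|=\Omega_\theta(n)$ and $\nu(K)\le\theta^3|K|^3$. Add $r=\lceil n/(\theta|K|)\rceil$ new copies of each vertex of $K$, a triple being an edge if its originals form an edge. Let $K'$ be the set of new vertices and let $H'$ be the resulting hypergraph on $V'=V\cup K'$. It is tetrahedron-free, and $n/\theta\le|V'|\le2n/\theta$. Given $U'\subseteq V'$, select each vertex of $V$ independently with probability $k/(r+1)$, where $k$ is the number of its representatives in $U'$. The expected number of edges is $e(U')/(r+1)^3$, and Jensen's inequality gives
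\[
D(H')\le(r+1)^3\bigl(D(H)+n^2\bigr)=o(n^3)\,.
\]
Moreover $\nu(K')\le r^3\nu(K)\le8n^3$, so every $U\subseteq V'$ satisfies $\nu(U)\le8n^3+n|U|^2$. Thus $\nu(U)\ge c_0|U|^3$ implies $|U|=O(n)$, and Lemma~\ref{lem:conc} yields $\nu(V')=O(n^3)$. The implied constant does not depend on $\theta$.

Hence $H'$ is $(\lambda,\rho)$-tame, where $\lambda$ is an absolute multiple of $\theta^3$ and $\rho=\lambda^{1/300}$. Corollary~\ref{cor:key} gives a partition $V'=S\cup T\cup Z$ with $|S\cap K'|\ge n$ and $|Z|=O(\rho n)$, and a signed tournament with $O(\rho n^3)$ stray edges meeting $S$ and $O(\rho n^2)$ arcs from $T$ to $S$.

Some vertex of $S\cap K'$ lies in $O(\rho n^2)$ stray edges and receives $O(\rho n)$ arcs from $T$. Its link on $V\cap T$ is bipartite up to $O(\rho n^2)$ edges. By the choice of $K$ this forces $|V\setminus T|\ge n/200$. Applying Lemma~\ref{lem:split} to $H[V\setminus Z]$ and the definition of $\nu^*$ to $H[V\cap T]$, we obtain
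\[
\nu(V)\le\nu(V\cap T)+O(\rho n^3)\le\bigl((\tfrac{199}{200})^3\nu^*+O(\rho)+o(1)\bigr)n^3\,.
\]
Since $\theta$ and the sequence were arbitrary, this proves $\nu^*=0$.
\end{proof}

To deal with terms of order $n^2$ we adapt an idea from the work of Bollob\'as and Scott~\cite{BS} on positive and negative discrepancy. For $x\in[0,1]^V$ let
\[
g(x)=\sum_{uvw}\bigl(\one_E(uvw)-\tfrac12\bigr)x_ux_vx_w\,.
\]
This is the expectation of $g(U)$ when $U$ contains each $v$ independently with probability $x_v$. We shall use that the coefficients of a cubic polynomial $\varphi$ are $O(\max_{[0,1]}|\varphi|)$.

\begin{lemma}\label{lem:disc}
For every $A\ge1$ there is $a>0$ such that every sufficiently large hypergraph with $\nu(V)\le An^2$ satisfies $D(H)\ge an^2$.
\end{lemma}

\begin{proof}
Let $\theta\ll1/A$ and $s=\lfloor\theta n\rfloor$. We may assume $D(H)\le s^2$. By averaging and~\eqref{eq:gnu} there is a set $W$ of size $s$ with $g(W)+\nu(W)\le O(A\theta s^2)$. Then $\nu(W)=O(s^2)$, so $|g|=O(s^2)$ on $[0,1]^W$.

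Let $x\in\{0,1\}^W$ be uniformly random. For $v\in W$ the derivative $X_v=\partial_vg(x)$ is independent of $x_v$. It is a polynomial of degree two in the signs $2x_u-1$, and its $\binom{s-1}2$ quadratic coefficients are $\pm1/8$. Bonami's inequality $\|X_v\|_4\le3\|X_v\|_2$ (see~\cite[Chapter~9]{OD}) and H\"older's inequality give $\EE|X_v|\ge\|X_v\|_2/9=\Omega(s)$.

Let $z$ be the indicator vector of $\{v\colon X_v<0\}$, and put $\varphi(h)=\EE\,g((1-h)x+hz)$. Then $\varphi(0)=g(W)/8\le O(A\theta s^2)$ and $\varphi'(0)=-\frac12\sum_v\EE|X_v|\le-\Omega(s^2)$, while all coefficients of $\varphi$ are $O(s^2)$. For a small absolute constant $h$ we get $-D(H)\le\varphi(h)\le-\Omega(s^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
By Lemma~\ref{lem:global} there is an absolute $\eta>0$ such that $\nu(U)\ge c_0|U|^3$ implies $D(H[U])+|U|^2\ge\eta|U|^3\ge\eta\nu(U)$. Together with Lemma~\ref{lem:conc} this gives $\nu(V)=O(D(H)+n^2)$.

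For large $n$, Lemma~\ref{lem:disc} now shows $D(H)=\Omega(n^2)$. For bounded $n\ge4$ the same holds, because $H$ has a non-edge and thus $D(H)\ge1/2$. Hence $\nu(V)=O(D(H))$. By Lemma~\ref{lem:basic} an optimal $\sigma$ has $O(D(H))$ missing triples, and it becomes transitive when $O(\sqrt{D(H)n})$ arcs are reversed. Each reversal affects at most $n$ triples.
\end{proof}

\section{Counting tetrahedra}\label{sec:count}

The following observation converts a sparse set of any size into a sparse set of linear size.

\begin{lemma}\label{lem:spread}
For every $A\ge1$ there is $a>0$ with the following property. If $H$ is sufficiently large, $D(H)>0$, and $g(U)\le A\,D(H)$ for all $U$, then some set $U$ with $|U|\ge an$ has $g(U)<0$.
\end{lemma}

\begin{proof}
Write $D=D(H)$ and take $U_0$ with $g(U_0)=-D$. The cubic $\varphi(h)=g((1-h)\one_{U_0}+h\one_V)$ satisfies $|\varphi|\le AD$ on $[0,1]$. So $\varphi(h)\le-D/2$ for some $h>0$ depending only on $A$. Since $g\ge-D$, the corresponding random set $U$ has $g(U)<0$ with probability at least $1/2$. For large $n$ it has size at least $hn/2$ with probability greater than $1/2$.
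\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose absolute constants $1\gg\lambda_0\gg c$. Suppose that $H$ is $(1/2+\eps,c)$-dense and has $qn^4$ tetrahedra, where $q<c(\eps+1/n)$. Clearly $\eps\le1/2$, so $q<c$. If $n\le c^{-1/4}$, then $H$ is complete although $qn^4<1$, which is absurd. Hence $n$ is large.

We have $D(H)\le c^3n^3$. By the tetrahedron removal lemma of Frankl and R\"odl~\cite{FR}, all tetrahedra can be destroyed by deleting $\delta n^3$ edges, where $\delta\to0$ as $c\to0$. So Theorem~\ref{thm:stab} gives $\nu(V)\le\lambda_0n^3$. Put $\lambda_j=2^{-j}\lambda_0$. We construct sets $V=V_0\supseteq V_1\supseteq\cdots$ with
\[
|V_j|\ge n/2\qquad\text{and}\qquad\nu(V_j)\le\lambda_jn^3\,,
\]
stopping as soon as $\lambda_j<(q+1/n)/\lambda_0$.

Suppose that $V_j$ has been found and that we have not stopped. By~\eqref{eq:gnu} all subsets of $V_j$ satisfy $g\le2\lambda_jn^3$. This forces $D(H[V_j])\le2\lambda_jn^3$, for otherwise Lemma~\ref{lem:spread} with $A=1$ would contradict the density of $H$. Set
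\[
\rho_j=2(\lambda_j+q/\lambda_j)^{1/300}\,,
\]
which is small because $\lambda_j$ and $q/\lambda_j$ are at most $\lambda_0$. Delete from $H[V_j]$ all edges lying in more than $\rho_j^{150}|V_j|$ tetrahedra. There are at most $8qn^3/\rho_j^{150}\le\rho_j\lambda_jn^3$ of them, and the remaining hypergraph is $(24\lambda_j,\rho_j)$-tame. Let $V_{j+1}$ be the set $S$ provided by Corollary~\ref{cor:key}. With the deleted edges restored, we have
\[
\nu(V_{j+1})=O(\rho_j\lambda_jn^3)\le\lambda_{j+1}n^3\qquad\text{and}\qquad|V_j\setminus V_{j+1}|=O(\sqrt{\rho_j}\,n)\,.
\]
Both $\lambda_j$ and $q/\lambda_j$ form geometric progressions bounded by $\lambda_0$. So only $O(\lambda_0^{1/600}n)$ vertices have been lost in total, and $|V_{j+1}|\ge n/2$.

The last set $W$ of our sequence satisfies $\nu(W)\le(qn^3+n^2)/\lambda_0$. Therefore
\[
\frac{\eps n^3}{100}\le g(W)\le\frac{c\eps n^3+2n^2}{\lambda_0}+n^2\,,
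\]
which gives $\eps=O(1/(\lambda_0n))$. Since $c\ll\lambda_0$, we infer that $qn\le1$ and $\nu(W)\le2n^2/\lambda_0$. Lemma~\ref{lem:disc} yields $D(H[W])=\Omega_{\lambda_0}(n^2)$, whereas $g(U)\le3n^2/\lambda_0$ for all $U\subseteq W$. By Lemma~\ref{lem:spread} there is a set $U$ of size $\Omega_{\lambda_0}(n)\ge cn$ with $g(U)<0$. This contradicts the density of $H$.
\end{proof}

\section{Concluding remarks}

Our argument relies on Buci\'c's computer verified inequality, so it is not an independent solution of the problem of Erd\H os and S\'os. The constant $c$ comes from applications of the regularity method with fixed parameters and is extremely small. It would be interesting to find the largest $c$ for which every large $(1/2,c)$-dense hypergraph contains a tetrahedron. Tur\'an's construction shows that it is less than $1$.

Lin and Zhou~\cite{LZ} proved that the uniform Tur\'an density of $K_t^{(3)}$ is $(t-3)/(t-2)$ for all sufficiently large $t$. This suggests an extension of Theorem~\ref{thm:main}.

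\begin{quest}
Is there for every $t\ge5$ a constant $c_t>0$ such that every sufficiently large $\bigl(\frac{t-3}{t-2},c_t\bigr)$-dense hypergraph contains $K_t^{(3)}$?
\end{quest}

\end{document}
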